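\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\numberwithin{equation}{section}

\title{Singularities of parabolic systems and loss of analyticity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pol\'a\v cik and \v Sver\'ak conjectured that, for many nonlinear parabolic
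equations, a singularity at one point destroys analyticity in time on the whole
time level. We prove this for isolated singularities of ODE type in a general
class of parabolic systems. The only condition on the system is that an explicit
power series, the expansion of a traveling front, diverges. The result applies to
the stable singularities of the complex Ginzburg--Landau equation for all
parameters outside a proper analytic set, and to those of the semilinear heat
equation with any exponent. It also applies to rotationally symmetric neckpinches
of mean curvature flow in $\R^3$.
\end{abstract}

\section{Introduction}

In \cite{PS} Pol\'a\v cik and \v Sver\'ak showed that complex-valued solutions of
the viscous Burgers equation can blow up from smooth data, and that the solution
given by the Cole--Hopf transformation is analytic away from isolated singular
points. They considered the second property exceptional. On the basis of the work
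\cite{PlS} on the complex Ginzburg--Landau equation, they conjectured that for many
parabolic equations a singularity at a point $(x_0,T)$ destroys analyticity in $t$
along the entire level $t=T$, including the points where the solution is smooth.
In this paper we prove the conjecture for a large class of systems and
singularities.

Our main example is the complex Ginzburg--Landau equation
\begin{equation}\label{GL}
u_t=(1+i\alpha)\Delta u+(1+i\beta)|u|^{p-1}u,\qquad x\in\R^n,\quad p>1.
\end{equation}
When $p-\beta^2-\alpha\beta(p+1)>0$, Masmoudi and Zaag \cite{MZ} constructed
solutions which blow up at time $T$ and satisfy, for some $b>0$ and $\mu\in\R$,
\begin{equation}\label{profile}
\sup_{x}\Big|\,\tau^{\lambda}|\log\tau|^{-i\mu}\,u(x,T-\tau)
-\Big(p-1+\frac{b|x|^2}{\tau|\log\tau|}\Big)^{-\lambda}\Big|\to0
\quad(\tau\to0),
\end{equation}
where $\lambda=(1+i\beta)/(p-1)$. They also showed that this behavior is stable
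under perturbations of the data. (See \cite{BK,MeZ,Zaag} for $\alpha=0$.) Take, for
instance, $p=3$ and $n\ge2$. We show that if $(\alpha,\beta)$ lies outside a proper
real analytic subset of $\R^2$, then for every solution satisfying \eqref{profile}
the function $t\mapsto u(x,t)$ fails to be analytic at $T$ for almost every
$x\in\R^n$, see Corollary~\ref{corGL}. In particular, however the solution is
continued past the singularity, the continuation cannot be analytic near any point
of the level $t=T$. A similar statement holds for neckpinches of mean curvature
flow, see Corollary~\ref{corMCF}.

Both statements follow from Theorem~\ref{main}. This is a local result about
fully nonlinear parabolic systems, and it uses no boundary conditions, energy
estimates or maximum principles. It concerns singularities near which the
solution follows an ordinary differential equation at each point $x$, with a
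blow-up time $\vf(x)$ that has a strict minimum at $x_0$. If such a solution is
formally continued beyond $T$, it is singular along the hypersurface $t=\vf(x)$.
This hypersurface moves very fast, and close to it the solution should resemble a
traveling wave. The traveling wave has a formal expansion at infinity, which we
call the front series. The theorem says that analyticity in time is lost whenever
the front series diverges. The series is computed from an explicit recursion, and
we prove its divergence for the equations above in Proposition~\ref{diverge}.

The effect to be detected is exponentially small, so it does not appear in any
finite number of terms of the asymptotics at the singularity. We argue by
contradiction. Deforming both $x$ and $t$ into the complex domain, we continue the
solution around the hypersurface $t=\vf(x)$ on either side. If the solution is
analytic at regular points, the two continuations agree ahead of the hypersurface.
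An induction on scales carries this agreement down to the scale of the traveling
wave, where it forces the front series to converge.

Neither the hypothesis on the system nor the one on the singularity can simply be
dropped, see Section~\ref{comments}. Our proof does not cover every singularity. In
particular, it does not cover the self-similar singularities studied in
\cite{PlS,DS}, and in one space dimension it gives loss of analyticity only on at
least one side of the singular point.

Continuation around blow-up in complex time was introduced by Masuda \cite{Masuda},
who showed for $u_t=\Delta u+u^2$ and nearly constant data that the continuations
above and below the blow-up time differ. For the same equation in one dimension,
branching was observed numerically in \cite{COS}, proved for one initial condition
with computer assistance in \cite{TLJO}, and proved for an orbit on an unstable
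manifold in \cite{Stuke}. These results show that some singularity lies between the
two paths, but they do not address analyticity at the blow-up time itself. Waves
leaving the blow-up point were computed in \cite{FKW}. The principle that an
exponentially small effect is decided by an inner equation near a complex
singularity is familiar from asymptotics beyond all orders \cite{KS}.

\section{Singularities of ODE type and traveling fronts}\label{fronts}

We consider systems for $Z=(z,\psi)$, where $z\ne0$ is a scalar and $\psi$ has
$N\ge0$ components, of the form
\begin{equation}\label{sys}
z_t=1+F(J),\quad z\psi_t=G(J),\qquad
J=\Big(\frac{\nabla z}{\sqrt{-z}},\ \sqrt{-z}\,\nabla\psi,\ \nabla^2z,\
z\nabla^2\psi\Big).
\end{equation}
Here $F$ and $G$ are real analytic near $J=0$, vanish there, and are invariant under
orthogonal transformations of $x$. They are therefore even in the first two entries
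of $J$ taken together, so the branch of the square root is immaterial. Moreover,
\begin{equation}\label{lin}
(F,G)(J)=D\,(\Delta z,\,z\Delta\psi)+O(|J|^2)
\end{equation}
with a constant matrix $D$. We assume that the eigenvalues of $D$ have positive
real parts, and we only consider solutions for which $J$ is small enough that
\eqref{sys} is parabolic. The system is invariant under translations of $x,t,\psi$
and under the scaling $(x,t,z,\psi)\to(\ell x,\ell^2t,\ell^2z,\psi)$. A singularity
corresponds to a zero of $z$.

We have three examples in mind. The equations $u_t=\Delta u+f(u)$ with $f=u^p$
($p>1$), $f=e^u$, or $f=(1-u)^{-q}$ ($q>0$) are transformed by taking
$z$ to be the primitive of $1/f$ which vanishes at the singular value of $u$. This
gives
\begin{equation}\label{heat}
z_t=1+\Delta z-a\,\frac{|\nabla z|^2}{z},
\end{equation}
with $a=p/(p-1)$, $a=1$ and $a=q/(q+1)$, respectively. In equation \eqref{GL} we
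put $u=e^v$ with $v=-\lambda\log(-(p-1)z)+i\psi$, and obtain
\begin{equation}\label{GLz}
-\lambda(z_t-1)+iz\psi_t=(1+i\alpha)\,z\,(\Delta v+\nabla v\cdot\nabla v).
\end{equation}
The real and imaginary parts of \eqref{GLz} form a system \eqref{sys} in which $D$
has the eigenvalues $1\pm i\alpha$. Finally, a surface of revolution in $\R^3$ with
radius $r(x,t)$ moves by mean curvature if $r_t=r_{xx}/(1+r_x^2)-1/r$. For
$z=-r^2/2$ this reads
\begin{equation}\label{MCF}
z_t=1+\frac{z_{xx}-z_x^2/(2z)}{1-z_x^2/(2z)}.
\end{equation}

\begin{definition}\label{ODEtype}
Let $Z$ be a smooth real solution of \eqref{sys} with $z<0$, defined in
$B_{r_1}\times(-r_1,0]$ except at $(0,0)$. We say that $Z$ has a \emph{singularity
of ODE type} at $(0,0)$ if there are a homogeneous polynomial $\Phi$ of degree
$m\ge2$, positive outside the origin, and $\nu\ge0$ (with $\nu>0$ if $m=2$) such that
the following hold.
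\begin{itemize}
\item[(S1)] $z=-\big(|t|+\Phi(x)\,|\log|x||^{-\nu}\big)(1+o(1))$ as $(x,t)\to(0,0)$.
\item[(S2)] $|z|^{k/2-1}|\nabla^kz|+|z|^{k/2}|\nabla^k\psi|\to0$ as
$(x,t)\to(0,0)$, for each $k\ge1$.
\item[(S3)] If $R=R(\tau)$ is defined by $R^m|\log R|^{-\nu}=\tau$, then
$\psi(Rx,-\tau)-\psi(0,-\tau)\to0$ as $\tau\to0$, locally uniformly in $x$.
\end{itemize}
\end{definition}

The stable singularities correspond to $m=2$, $\nu=1$. The definition implies that
$\tau/R^2\to0$, that $R(\kappa\tau)/R(\tau)\to\kappa^{1/m}$ for each $\kappa>0$, and
that
\begin{equation}\label{macro}
\tau^{-1}z(Rx,\tau t)\to t-\Phi(x),\qquad \psi(Rx,\tau t)-\psi(0,-\tau)\to0
\end{equation}
locally uniformly in $\R^n\times(-\infty,0)$.

We next consider traveling waves $Z=Z(w)$, $w=t-x_1$, with $z'$ close to $1$. Put
$Y=(z'-1,\,z\psi')$ and $s=-1/z$, and take $z$ as the independent variable. With
$q=z'=1+Y_1$, the nonzero entries of $J$ are
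\[
-\sqrt s\,q,\qquad \sqrt s\,Y_2,\qquad q\,\frac{dY_1}{dz},\qquad
q\Big(\frac{dY_2}{dz}+sY_2\Big).
\]
By \eqref{lin} and the implicit function theorem, the equation $Y=(F,G)(J)$ is
equivalent, for small $s$, $Y$ and $dY/dz$, to
\begin{equation}\label{front}
\frac{dY}{dz}=D^{-1}Y+K(s,Y),
\end{equation}
where $K$ is holomorphic near $(0,0)$, $K(0,0)=0$ and $K_Y(0,0)=0$. Since
$d/dz=s^2\,d/ds$, equation \eqref{front} has a unique formal solution
$\sum_{k\ge1}y_ks^k$. We call it the \emph{front series} of \eqref{sys}.

Fix $\vartheta\in(0,\pi/2)$ such that the eigenvalues of $e^{\pm i\vartheta}D$ have
positive real parts. The following lemma belongs to the classical theory of
irregular singular points \cite{Wasow}.

\begin{lemma}\label{stokes}
The front series converges if and only if \eqref{front} has a holomorphic solution,
tending to zero at infinity, in some sector
$\{|z|>M,\ |\arg(-z)|<\pi-\vartheta/2\}$. If $F$ and $G$ depend analytically on real
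parameters, then the parameters for which the series converges form a closed
analytic set.
\end{lemma}

\begin{proof}
A small bounded solution on a ray in the direction $\omega=e^{\pm i\vartheta}$
satisfies
\[
Y(z)=-\int_0^\infty e^{-\omega\sigma D^{-1}}
K\Big(\frac{-1}{z+\omega\sigma},\,Y(z+\omega\sigma)\Big)\,\omega\,d\sigma .
\]
If $M$ is large and the ray lies in $\{|z|>M\}$, the right-hand side is a contraction
on a small ball in the supremum norm. Hence there is exactly one small solution on
each such ray. These solutions define holomorphic functions $Y^\pm$ on the sets
$\Omega^\pm$ of initial points of the rays. The complement of $\Omega^\pm$ is a
half-strip in the direction $-e^{\pm i\vartheta}$. Thus $\Omega^+\cup\Omega^-$ is a
neighborhood of infinity, and $\Omega^+\cap\Omega^-$ has two components. The right
component contains a ray in the direction $e^{i\vartheta}$, so $Y^+=Y^-$ there by
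uniqueness.

Let $z_0$ be a point far out on the negative axis; it lies in the left component.
If $Y^+(z_0)=Y^-(z_0)$, then $Y^+$ and $Y^-$ together define a bounded holomorphic
solution near infinity, and its Taylor series in $s$ is the front series. If the
front series converges, its sum is a solution in a sector as in the statement.
Given such a solution $Y$, we choose $z_0$ so far out that $Y$ is defined and small
on both rays from $z_0$, and uniqueness gives $Y^+(z_0)=Y(z_0)=Y^-(z_0)$. This proves
the equivalence. The last statement holds because $Y^\pm(z_0)$ depend analytically
on the parameters, locally in the parameter space.
\end{proof}

\begin{proposition}\label{diverge}
The front series diverges for equation \eqref{heat} with any $a>0$, and for equation
\eqref{MCF}. For each $p>1$ it diverges for \eqref{GLz} whenever $(\alpha,\beta)$
lies outside a closed analytic set $\mathcal A_p\subset\R^2$ which does not contain
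$(0,0)$. In particular, $\mathcal A_p$ is nowhere dense and has measure zero.
\end{proposition}

\begin{proof}
For \eqref{heat} the series $q=1+\sum q_ks^k$ satisfies
$q=1+s^2qq_s+asq^2$. Hence $q_1=a$, all $q_k$ are positive, and $q_{k+1}\ge kq_k$.

For \eqref{MCF} the equation is $(q-1)(1+sq^2/2)=s^2qq_s+sq^2/2$. Substituting
$q=1/(1-g)$, $g=\sum_{k\ge1}g_ks^k$, we obtain
\[
g=(1-g)^{-2}\Big(\frac s2+\sum_{k\ge2}(k-1)g_ks^{k+1}\Big).
\]
Hence $g_1=g_2=1/2$, all $g_k$ are positive, and $g_{k+1}\ge(k-1)g_k$.

For \eqref{GLz} with $\alpha=\beta=0$, the front series has $Y_2=0$, and $Y_1$ is the
series of \eqref{heat} with $a=p/(p-1)$. The claim now follows from
Lemma~\ref{stokes}.
\end{proof}

\section{Continuation along complex contours}\label{contours}

We use two classical facts about parabolic systems in the sense of Petrovskii. The
first is the Schauder estimate for the Cauchy problem in $\R^n$, with a constant
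depending only on the parabolicity, the H\"older norms of the coefficients and the
length of the time interval \cite{Eidelman}. The second is that a smooth solution
of an analytic parabolic system is analytic in $x$: it extends holomorphically in
$x$ to a complex neighborhood of any smaller backward cylinder, and the size of the
neighborhood and the bound on the extension are controlled by finitely many
derivatives of the solution \cite{Friedman}.

Our first lemma is a form of Bernstein's theorem on separately analytic functions,
see \cite{Siciak}. It shows that analyticity in time spreads along time levels.

\begin{lemma}\label{cross}
Let $U\subset\C^n$ be a domain and $I$ a compact interval. Let $f$ be bounded and
continuous on $U\times I$ and holomorphic in $x$. If $f(x,\cdot)$ extends
holomorphically to a neighborhood of $I$ for all $x$ in a subset of $U\cap\R^n$ of
positive measure, then $f$ extends holomorphically to a neighborhood of $U\times I$.
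\end{lemma}

\begin{proof}
The Chebyshev coefficients $f_k(x)$ of $f(x,\cdot)$ on $I$ are holomorphic and
uniformly bounded in $U$. For some $j$, the inequalities $|f_k(x)|\le je^{-k/j}$
hold for all $k$ on a compact set of positive measure in $\R^n$. Such a set is not
pluripolar. By the two-constants theorem \cite{Klimek}, the $f_k$ therefore decay
exponentially on each compact subset of $U$, and the Chebyshev series gives the
extension.
\end{proof}

Let $\theta_0>0$ be small in terms of $n$ and $D$. By a \emph{contour} we mean a
smooth map $X:\R^n\to\C^n$ with $|\nabla X-I|\le\theta_0$, and by a \emph{path} a
smooth map $\gamma:[0,S]\to\C$ with $|\gamma'-1|\le\theta_0$. We choose $\theta_0$ so
that the holomorphic operator $\partial_t-D\Delta$, written in the coordinates
$(y,\sigma)$ given by $x=X(y)$, $t=\gamma(\sigma)$, is uniformly parabolic. Given
$M\ge1$ and $\varrho\ge2/M$, put
\[
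\Gamma=X(\overline{B_\varrho}),\qquad \cC=\Gamma\times\gamma([0,S]).
\]
The \emph{collar} is the part of $\cC$ where $|y|\ge\varrho-1/M$. We denote by
$\Sigma$ the union of the collar and the initial slice $\Gamma\times\{\gamma(0)\}$.

The next lemma says that a slowly varying solution can be continued as long as the
ordinary differential equation $z_t=1$, $\psi_t=0$ keeps $z$ away from zero. It is
important that the constants do not depend on $\varrho$.

\begin{lemma}\label{extend}
For each $M$ there are $\ve_0>0$ and $C$ with the following property. Suppose that
$S\le M$ and that the derivatives of $X$ and $\gamma$ of orders $2$ to $4$ are bounded
by $M$. Let $\vf,\chi$ be holomorphic near $\Gamma$, put $\hat z=t-\vf(x)$, and assume
that on $\cC$ we have $|\hat z|\ge1/M$ and
\begin{equation}\label{slow}
\frac{|\nabla\vf|^2}{|\hat z|}+|\hat z||\nabla\chi|^2
+\sum_{k=2}^4\big(|\nabla^k\vf|+|\hat z||\nabla^k\chi|\big)\le\ve\le\ve_0 .
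\end{equation}
Let $Z$ be a holomorphic solution of \eqref{sys} near $\Sigma$, and suppose that
\[
V=(V_1,V_2)=\big(z-\hat z,\ \hat z(\psi-\chi)\big)
\]
and its $x$-derivatives up to order four are bounded by $\ve$ on $\Sigma$. Then $Z$
extends to a holomorphic solution near $\cC$, and $|V|\le C\ve$ on $\cC$.
\end{lemma}

\begin{proof}
In terms of $V$, system \eqref{sys} takes the form
\[
LV=\cN(V),\qquad L=\partial_t-D\Delta,\qquad
\cN(V)=(0,V_2/\hat z)+\cN_0(V),
\]
where $\cN_0(V)$ is a holomorphic function of $x,t,V,\nabla V,\nabla^2V$. At $V=0$
the first two entries of $J$ are $O(\sqrt\ve)$ and the last two are $O(\ve)$.
Together with \eqref{lin} and \eqref{slow}, this shows that $\cN_0(0)=O(\ve)$ in the
parabolic H\"older space $C^{0,1/2}$ on $\cC$. It also shows that
$\cN_0:C^{2,1/2}\to C^{0,1/2}$ has Lipschitz constant $O(\sqrt\ve)$ on balls of
radius $O(\ve)$ about zero.

Let $\eta(y)$ be a cut-off function supported in $B_\varrho$ and equal to $1$ near
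$\overline{B_{\varrho-1/M}}$, with derivatives bounded in terms of $M$. In the
coordinates $(y,\sigma)\in\R^n\times[0,S]$ consider the Cauchy problem
\begin{equation}\label{cut}
LP=\eta\,\cN\big(P+(1-\eta)V\big)+[L,\eta]V,\qquad P|_{\sigma=0}=\eta V .
\end{equation}
It involves $V$ only on $\Sigma$, where $V$ is given, and there the equation for $V$
also controls its time derivatives. We move the linear term $(0,\eta P_2/\hat z)$ to
the left-hand side. The Schauder estimate and the contraction principle then give a
unique solution with $\|P\|_{C^{2,1/2}}\le C\ve$, and this solution is smooth. For
small $\sigma$ the function $V$ is defined on all of $\Gamma$, so $P=\eta V$ there by
uniqueness. Put $\tilde V=P+(1-\eta)V$.

To see that $\tilde V$ is the required extension, we introduce parameters, as in
\cite{Angenent}. Repeat the construction with $X+x'$ and $\gamma+t'$, where
$(x',t')\in\C^{n+1}$ is small. The solution depends holomorphically on $(x',t')$. The
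function $(\partial_{t'}-\partial_t)P$, where
$\partial_t=\gamma'(\sigma)^{-1}\partial_\sigma$, solves the linearization of
\eqref{cut} and vanishes for small $\sigma$. Hence it vanishes identically, which
means that $P$ is a holomorphic function of $t=\gamma(\sigma)+t'$. The identities
\[
\tilde V=V\ \text{on the collar},\qquad L\tilde V=\cN(\tilde V),\qquad
\nabla_{x'}\tilde V=\nabla_x\tilde V
\]
hold for small $\sigma$, and therefore for all $\sigma$ by analytic continuation
along $\gamma$. The last one says that $\tilde V$ is a holomorphic function of
$x=X(y)+x'$.
\end{proof}

At a fixed $x\in\Gamma$ the extension is the analytic continuation of $Z(x,\cdot)$
along $\gamma$. Consequently it does not depend on the contour through $x$ that was
used to construct it. We will use this observation repeatedly.

\section{Loss of analyticity in time}\label{loss}

Let $Z$ have a singularity of ODE type at $(0,0)$. In the next three lemmas we assume
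that, for some $r_2>0$,
\begin{equation}\label{A}
Z\ \text{is real analytic in a neighborhood of}\ \
\big(B_{r_1}\times(-r_2,0]\big)\setminus\{(0,0)\}.
\end{equation}
No bound on the size of this neighborhood is assumed. Our aim is to produce a
traveling wave as in Lemma~\ref{stokes}.

Interior estimates show that $Z(\cdot,-\tau)$ is holomorphic at the scale
$\sqrt\tau$. We first improve this to the much larger scale $R(\tau)$.

\begin{lemma}\label{space}
There is $c>0$ such that, for small $\tau$, the solution $Z$ is holomorphic near
$\{x\in\C^n:|x|<cR(\tau)\}\times\{-\tau\}$. The convergence \eqref{macro} at $t=-1$
holds locally uniformly in the complex ball $|x|<c$.
\end{lemma}

\begin{proof}
Let $H(\tau,\rho)$ be the statement that $Z$ is holomorphic near
$\{x\in\C^n:|x|<\rho\}\times\{-\tau\}$, and that on this set
\[
|z/\tau+1|+|\psi-\psi(0,-\tau)|\le1 .
\]
By (S1), (S2), analyticity in $x$ and Lemma~\ref{cross}, there is $\rho_0>0$ such that
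$H(\tau,\rho_0\sqrt\tau)$ holds for all small $\tau$.

Fix $\eta\in C_c^\infty(B_{1/8})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/16}$.
Choose $\theta\in(0,1/16)$ with $\theta|\nabla\eta|\le\theta_0$, and put
$\kappa=(\theta/4)^m$. We claim that if $c$ and $\tau$ are small, then
\begin{equation}\label{step}
H(\tau,\rho)\ \text{ and }\ \rho_0\sqrt\tau\le\rho\le cR(\tau)
\quad\text{imply}\quad H(\kappa\tau,\theta\rho).
\end{equation}
Rescale parabolically so that $\tau=1$, and take $\vf=0$, $\chi=\psi(0,-1)$. By
(S1)--(S3), the function $V$ and its derivatives up to order four are as small as we
wish on the real cylinder $B_\rho\times[-1,-\kappa]$, provided $c$ and the original
$\tau$ are small. At $t=-1$, the two-constants theorem and Cauchy's estimates show
that they are also small on the complex ball of radius $\rho/3$. For $x_0\in\C^n$
with $|x_0|<\theta\rho$, apply Lemma~\ref{extend} with
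\[
X(y)=y+i\,\eta(y/\rho)\Im x_0,\qquad \varrho=\rho/4,
\]
and with the real path from $-1$ to $-\kappa$. The constant $M$ depends only on
$\rho_0$, $\kappa$ and $\eta$, and the collar is real. The contour passes through
$x_0$, so \eqref{step} follows.

For small $\tau$ we have $\theta R(\tau)\ge3R(\kappa\tau)$, and also
$\theta\ge\sqrt\kappa$. Each application of \eqref{step} therefore multiplies
$\rho/R(\tau)$ by at least $3$, until this ratio reaches $c$. Starting from all $\tau$
in a fixed interval $[\kappa\tau_0,\tau_0]$, we obtain $H(\tau,cR(\tau))$ for all
sufficiently small $\tau$. The convergence follows from Vitali's theorem.
\end{proof}

From now on we replace $z$ and $\psi$ by the rescaled functions in \eqref{macro}.
They solve \eqref{sys} with $\nabla$ replaced by $\sqrt h\,\nabla$, where
\[
h=\tau/R(\tau)^2\to0 .
\]
Let $x_*$ be a point on a ray through a maximum point of $\Phi$ on the unit sphere.
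After a rotation and a suitable choice of $|x_*|$, we have $x_*=|x_*|e_1$ and
$\nabla\Phi(x_*)=e_1$. Put $t_*=\Phi(x_*)$. We will work near the point $(x_*,t_*)$ of
the hypersurface $t=\Phi(x)$.

Fix $\eta\in C_c^\infty(\R^n)$ with $0\le\eta\le1$ and $\eta=1$ on
$\{\Phi\le2t_*\}$. Let $\theta_1>0$ be small in terms of $\theta_0$, $\Phi$ and
$\eta$. Define
\[
d(y)=\sqrt{|y|^2+32^{-2}}-32^{-1},\qquad
A=\Big\{\Im w>\frac18\Big\}\cup\Big\{\Re w<-\frac18,\ \Im w>-\frac{\theta_1}{64}\Big\}.
\]
The set $A\subset\C$ and its complex conjugate together cover
$\{\dist(w,[0,\infty))\ge1/4\}$. There is $c_1\in(0,1)$ such that
\begin{equation}\label{tent}
\dist\big(w-\sigma-y_1+i\theta_1d(y),\,[0,\infty)\big)\ge c_1(1+|y|)
\qquad(w\in A,\ \sigma\ge0,\ y\in\R^n).
\end{equation}
Indeed, the imaginary part of the first argument is at least $c_1(1+|y|)$ if
$\Im w>1/8$ or $|y|\ge1/16$, and otherwise its real part is at most $-1/16$. Finally,
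put $\Lambda_1=20/c_1$, choose $\Lambda\ge20\Lambda_1$ with
$\Lambda\sin(\vartheta/4)\ge20$, and let
\[
W=\{w\in\C:\ |\Re w|<\Lambda,\ |\Im w|<\Lambda,\ \dist(w,[0,\infty))>1\}.
\]
This is a square with a slit. Points with $t-\Phi(x)<0$ are ahead of the hypersurface,
and the slit removes only the hypersurface and the region directly behind it.

\begin{lemma}\label{slit}
Let $\rho>0$ be sufficiently small. For all small $\tau$ there is a holomorphic
solution $Z$ of the rescaled system in
\[
\cD=\{(x,t)\in\C^{n+1}:\ |x-x_*|<\Lambda\rho,\ t-\Phi(x)\in\rho W\}
\]
such that $z-(t-\Phi(x))\to0$ and $\psi\to0$ uniformly in $\cD$ as $\tau\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{space} we can choose $T_0>1$ so large that $Z(\cdot,-T_0)$ is
holomorphic, and converges to $(-T_0-\Phi,0)$, in a complex ball containing twice the
support of $\eta$. Put
\[
\vf=-T_0-z(\cdot,-T_0),\qquad \chi=\psi(\cdot,-T_0),
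\]
so that $V=0$ at $t=-T_0$. Fix a path $\gamma_0$ from $-T_0$ to $t_*$ in the closed
upper half-plane which avoids $0$, is real near its end points, and has
$|\gamma_0'-1|\le\theta_0/2$.

Let $(x_0,t_0)\in\cD$, and suppose that $w_0=t_0-\Phi(x_0)\in\rho A$. Let $\gamma$ be
the path obtained by adding to $\gamma_0$ the constant $t_0-t_*$ times a fixed
cut-off function, equal to $0$ near the beginning and $1$ near the end. With
$y'=y-\Re x_0$, set
\[
X(y)=y+i\,\eta(y)\Big(\Im x_0-\theta_1\,\rho\,d(y'/\rho)\,\frac{y}{|x_*|}\Big).
\]
This is a contour through $x_0$.

We check that $t-\Phi(X(y))$ does not vanish for $t$ on $\gamma$. As $\rho\to0$, the
contour tends uniformly to $(1-i\omega(y))y$, where
$\omega(y)=\theta_1\eta(y)|y-x_*|/|x_*|$. The number
\[
\Phi\big((1-i\omega)y\big)=(1-i\omega)^m\,\Phi(y)
\]
has negative imaginary part unless $y=0$, $y=x_*$ or $\eta(y)=0$. It therefore lies on
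$\gamma_0$ only for $y=x_*$, where it equals $t_*$. Near $(x_*,t_*)$ we have
$t=t_0-\sigma$ with $\sigma\ge0$, and
\[
t-\Phi(X(y))=w_0-\sigma-y_1'+i\theta_1\rho\,d(y'/\rho)+O\big((\rho+|y'|)|y'|\big).
\]
By \eqref{tent}, this is at least $c_1\rho/2$ in modulus in a neighborhood of
$(x_*,t_*)$ independent of $\rho$. Thus, for a fixed small $\rho$, the function
$t-\Phi(X(y))$ is bounded away from zero, uniformly in $(x_0,t_0)$.

Now apply Lemma~\ref{extend} in the variable $x/\sqrt h$, using the part $\Gamma$ of the
contour where $|y|\le r/R(\tau)$. Here $r$ is small and independent of $\tau$, so the
collar lies near the sphere of radius $r$ in the original variables. We verify the
hypotheses.

On bounded sets of $y$ we have $\vf\to\Phi$ and $\chi\to0$, with all derivatives. Hence
$\hat z$ is bounded away from zero there, and the left-hand side of \eqref{slow} tends to
zero with $h$. For large $|y|$ the contour is real. There (S1) shows that $|\hat z|\ge1$
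and that $|\hat z|$ is comparable to $|z(y,-T_0)|$. Then (S2) gives \eqref{slow} with an
$\ve=\ve(r)$ which tends to zero with $r$.

By \eqref{A}, for small $\tau$ the solution is holomorphic near the collar. In the
original variables the collar shrinks to the sphere $|x|=r$, $t=0$, where $z_t-1$ and
$z\psi_t$ are $O(\ve(r))$. Since $V=0$ at $t=-T_0$, it follows that $V$ and its
derivatives are $O(\ve(r))$ on the collar for small $\tau$.

The constant $M$ depends on $\rho$, but not on $r$ or $\tau$. We conclude that
$Z(x_0,\cdot)$ continues along $\gamma$ up to $t_0$. The values so obtained define a
holomorphic solution $Z^+$ in the part of $\cD$ where $t-\Phi(x)\in\rho A$. It does not
depend on $r$. Letting first $\tau\to0$ and then $r\to0$, we get the stated convergence
for $Z^+$. The complex conjugate contours and paths give a solution $Z^-$ in the
conjugate set.

It remains to show that $Z^+=Z^-$ where both are defined. This set is connected, so it
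suffices to consider a neighborhood of the real point $(x_*,t_0)$, $t_0=t_*-2\rho$. Let
$\gamma$ be the corresponding path. We use another contour, namely
$X(y)=(1-i\omega(y))y$, where $\omega\ge0$ is small in $C^1$ and is positive exactly on
$\{\Phi<t_*-\rho\}$. Again $t-\Phi(X(y))\ne0$ along $\gamma$, and Lemma~\ref{extend}
applies as before. Hence the continuations of $Z$ along $\gamma$ and along
$\bar\gamma$ are both holomorphic near
\[
\{x\in\R^n:\ \Phi(x)\ge t_*-\rho,\ |x|\le r/R(\tau)\}\times\{t_0\}.
\]
On the collar they coincide, because $Z(x,\cdot)$ is holomorphic there in a disc which
contains both paths. By the identity theorem along the ray through $x_*$, they coincide
near $(x_*,t_0)$.
\end{proof}

In Lemma~\ref{slit} the width of the slit is fixed, whereas the traveling wave lives at
the scale $h$. We now halve the width repeatedly until it is comparable to $h$.

\begin{lemma}\label{wave}
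System \eqref{sys} has a holomorphic solution $Z(w)$, $w=t-x_1$, in a sector
$\{|w|>M,\ |\arg(-w)|<\pi-\vartheta/4\}$, which satisfies
$|z'-1|+|z\psi'|=O(1/|w|)$.
\end{lemma}

\begin{proof}
Fix a small $\rho_0$, and let $Z$ be the solution given by Lemma~\ref{slit} with
$\rho=\rho_0$. Put
\[
\rho_k=2^{-k}\rho_0,\qquad h_k=h/\rho_k,\qquad b_0=\Lambda\rho_0,\qquad
b_{k+1}=b_k-3\Lambda_1\rho_k .
\]
Then $b_k\ge b_0/2$. Let $U_k$ be the complex ball of radius $b_k$ about $x_*$. Let
$h_*$ be a small constant, and let $k_*$ be the largest $k$ with $h_k\le h_*$. Below,
$C$ denotes constants independent of $k$, $\tau$, $\rho_0$ and $h_*$.

For $k\le k_*$ we construct holomorphic functions $\vf_k,\chi_k$ in $U_k$ and a
continuation of $Z$ to
\[
\cD_k=\{x\in U_k,\ t-\vf_k(x)\in\rho_kW\}
\]
such that
\begin{gather}
\rho_k^{-1}|z-(t-\vf_k)|+|\psi-\chi_k|\le\delta_k\quad\text{in }\cD_k,\label{ind1}\\
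|\nabla\vf_k-e_1|\le c_1/4,\qquad \rho_k|\nabla\chi_k|\le1\quad\text{in }U_k.\label{ind2}
\end{gather}
Here $\delta_0\to0$ as $\tau\to0$, and $\delta_{k+1}=Ch_k$. In particular
$\sum_k\delta_k\le\delta_0+Ch_*$ is small. We start with $\vf_0=\Phi$ and $\chi_0=0$.

Suppose that step $k$ is done. Let
\[
W'=\{|\Re w|<\Lambda-1,\ |\Im w|<\Lambda-1,\ \dist(w,[0,\infty))>2\},
\]
and let $\cD_k'$ be the set where $|x-x_*|<b_k-\rho_k$ and $t-\vf_k(x)\in\rho_kW'$. In
$\cD_k'$ the modulus $|z|$ is comparable to $\rho_k$. Cauchy's estimates give
$|\nabla^jz|\le C\rho_k^{1-j}$ and $|\nabla^j\psi|\le C\rho_k^{-j}$ there, for $j=1,2$.
Since each derivative in $J$ now carries a factor $\sqrt h$, the system and
\eqref{lin} yield
\begin{equation}\label{almost}
|z_t-1|+|z\psi_t|\le Ch_k\qquad\text{in }\cD_k'.
\end{equation}
If $k<k_*$, define $\vf_{k+1}(x)$ and $\chi_{k+1}(x)$ as the values of $t-z$ and $\psi$
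at the point $(x,\vf_k(x)-3\rho_k)$. By \eqref{ind1},
\begin{equation}\label{incr}
|\vf_{k+1}-\vf_k|\le\delta_k\rho_k,\qquad |\chi_{k+1}-\chi_k|\le\delta_k
\qquad\text{in }U_k .
\end{equation}
Cauchy's estimates and the smallness of $\sum\delta_j$ then give \eqref{ind2} for $k+1$,
in the ball of radius $b_k-\rho_k$. Integrating \eqref{almost} in $t$, we get
\begin{equation}\label{close}
\rho_k^{-1}|z-(t-\vf_{k+1})|+|\psi-\chi_{k+1}|\le Ch_k\qquad\text{in }\cD_k'.
\end{equation}

Let $(x_0,t_0)\in\cD_{k+1}$ and $w_0=t_0-\vf_{k+1}(x_0)$. By symmetry we may assume that
$w_0\in\rho_kA$. Take the contour
\[
X(y)=x_0+y-i\theta_1\rho_k\,d(y/\rho_k)\,e_1,\qquad |y|\le\Lambda_1\rho_k,
\]
and the horizontal path of length $(\Re w_0)_++3\Lambda_1\rho_k$ which ends at $t_0$. On
the resulting set $\cC$, the function $\hat z=t-\vf_{k+1}(X(y))$ satisfies, by
\eqref{tent} and \eqref{ind2},
\[
\dist(\hat z,[0,\infty))\ge\frac{c_1}2(\rho_k+|y|),\qquad
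|\Re\hat z|,\ |\Im\hat z|\le\frac34\Lambda\rho_k .
\]
The distance is thus at least $5\rho_k$ for $|y|\ge\Lambda_1\rho_k/2$. On the initial
slice we have $\Re\hat z\le-\Lambda_1\rho_k$. Hence the initial slice and the collar lie
in $\cD_k'$, at a distance comparable to $\rho_k$ from its boundary.

We measure $t$ and $z$ in units of $\rho_k$, and $x$ in units of $\sqrt{h\rho_k}$, which
restores the original system. By \eqref{ind2}, \eqref{close} and Cauchy's estimates, the
hypotheses of Lemma~\ref{extend} hold with $\vf_{k+1}$, $\chi_{k+1}$, a fixed $M$, and
$\ve=Ch_k$. Thus $Z(x_0,\cdot)$ continues along the horizontal path up to $t_0$, and
\eqref{ind1} holds for $k+1$. A horizontal segment going left from a point of $W$ does
not meet the slit. Therefore the continuation is single-valued in $\cD_{k+1}$ and agrees
with $Z$ in $\cD_k\cap\cD_{k+1}$. This completes the induction.

Put $\vf_*=\vf_{k_*}$ and $w=t-\vf_*(x)$. By \eqref{incr}, $|\vf_k-\vf_*|$ is a small
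multiple of $\rho_k$. By the choice of $\Lambda$, the set $\cD_k'$ therefore contains all
points with
\[
|x-x_*|<b_0/4,\qquad \Lambda\rho_k/5<|w|<\Lambda\rho_k/2,\qquad
|\arg(-w)|<\pi-\vartheta/4 .
\]
As $k$ runs from $0$ to $k_*$, these sets cover the range $Mh<|w|<\Lambda\rho_0/2$, where
$M=\Lambda/h_*$. In this range, \eqref{ind1} and \eqref{almost} give
\[
|z-w|\le|w|/2,\qquad |\psi|\le1,\qquad |z_t-1|+|z\psi_t|\le Ch/|w| .
\]
Moreover $|\vf_*-\Phi|\le\delta_0\rho_0+Chk_*\to0$ as $\tau\to0$, since
$k_*=O(|\log h|)$.

Now consider $z/h$ and $\psi$ at the point
\[
x=x_*+h\tilde x,\qquad t=\vf_*(x_*+h\tilde x)+h\tilde w
\]
as functions of $(\tilde x,\tilde w)$, and let $\tau\to0$. They are holomorphic in domains
which exhaust the product of $\C^n$ with the sector in the statement, and they are
bounded by $2|\tilde w|$ and $1$, respectively. By Montel's theorem a subsequence
converges. By Liouville's theorem the limit does not depend on $\tilde x$. In the
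variables $\tilde x$ and $\tilde t=(t-\vf_*(x_*))/h$ the functions solve \eqref{sys}.
Since $\vf_*\to\Phi$ in a fixed complex ball, we have
$\tilde w\to\tilde t-\tilde x_1$ locally uniformly. Hence the limit is the required
traveling wave.
\end{proof}

We say that $Z$ is \emph{analytic in time} at $(x,0)$ if $Z(x,t)$ agrees, for small
$t\le0$, with a function of $t$ holomorphic near $0$. This is necessary for any
continuation of $Z$ to positive times to be analytic at $(x,0)$.

\begin{theorem}\label{main}
Assume that the front series of system \eqref{sys} diverges, and let $Z$ be a solution
with a singularity of ODE type at $(0,0)$. Let $E$ be the set of all
$x\in B_{r_1}\setminus\{0\}$ such that $Z$ is analytic in time at $(x,0)$. If $n\ge2$,
then $E$ has measure zero. If $n=1$, then at least one of the sets $E\cap(-r_1,0)$ and
$E\cap(0,r_1)$ has measure zero.
\end{theorem}

\begin{proof}
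Suppose not. Then there is $r_2>0$ such that each component of $B_{r_1}\setminus\{0\}$
contains a set of positive measure of points $x$ for which $Z(x,\cdot)$ is analytic on
$[-r_2,0]$. Since $Z$ is analytic in $x$, locally uniformly in $t$, we can apply
Lemma~\ref{cross}. We do so with $I=[-r_2,0]$ in each component, and with compact
intervals $I\subset(-r_2,0)$ in the whole ball. This gives \eqref{A}.

Let $Z(w)$ be the traveling wave of Lemma~\ref{wave}. Since $z'=1+O(1/|w|)$, the function
$z(w)$ maps a slightly smaller sector conformally onto a domain which contains
$\{|z|>M',\ |\arg(-z)|<\pi-\vartheta/2\}$ for some $M'$. There $Y=(z'-1,z\psi')$ tends to
zero at infinity, together with $dY/dz$, and so it solves \eqref{front}. By
Lemma~\ref{stokes} the front series converges, a contradiction.
\end{proof}

\begin{remarks}\label{rem}
(i) By Lemma~\ref{cross}, the conclusion extends from $B_{r_1}\setminus\{0\}$ to any
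larger connected set on which the solution is regular up to $t=0$ and satisfies an
analytic parabolic system.

(ii) If $n=1$ and the solution is even, or periodic with one singular point in each
period, the conclusion holds on both sides.
\end{remarks}

\section{The Ginzburg--Landau equation and mean curvature flow}\label{appl}

Known constructions describe the solution in regions $|x|\le KR(|t|)$. To apply
Theorem~\ref{main}, we only have to check that this description persists up to the
singular time at nearby points.

\begin{corollary}\label{corGL}
Let $p>1$ and $(\alpha,\beta)\notin\mathcal A_p$, and let $u$ be a solution of \eqref{GL}
satisfying \eqref{profile}. If $n\ge2$, then $t\mapsto u(x,t)$ is not analytic at $T$ for
almost every $x$ near the origin. If, in addition, $p$ is an odd integer, this holds for
almost every $x\in\R^n$. If $n=1$, the same statements hold on at least one side of the
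origin.
\end{corollary}

\begin{proof}
We may take $T=0$. We verify Definition~\ref{ODEtype} for \eqref{GLz} with $m=2$, $\nu=1$
and $\Phi=b|x|^2/(2p-2)$. In each region $|x|\le KR(|t|)$, conditions (S1) and (S3) follow
from \eqref{profile}, and (S2) follows from \eqref{profile} and interior estimates.

For the remaining region we use the criterion of Giga and Kohn \cite{GK}, which is also
used in \cite{MZ}. There is $\ve_*>0$ such that a solution with
$|u|\le\ve_*|t|^{-1/(p-1)}$ in $B_1\times(-1,0)$ is bounded in
$B_{1/2}\times(-1/2,0)$ by a fixed constant. The criterion does not require $\alpha=0$.
Indeed, suppose $|u|\le C|t|^{-g}$ in a ball, with $g>0$. Duhamel's formula for the
cut-off solution and Gronwall's inequality give the same bound in a smaller ball with any
exponent greater than $\max(g-1/2,\,C\ve_*^{p-1})$. After finitely many steps
$|u|^{p-1}$ is integrable in time, and one more step gives boundedness.

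By \eqref{profile} we can fix $K$ so that $|u|\le\ve_*|t|^{-1/(p-1)}$ for
$|x|\ge KR(|t|)/2$ and small $|t|$. In particular, $u$ is regular up to $t=0$ at every
$x\ne0$. For $x_0\to0$ define $\tau$ by $|x_0|=KR(\tau)$, and rescale $u$ parabolically
about $(x_0,0)$ with time unit $\tau$. Since $R(\tau)/\sqrt\tau\to\infty$, the criterion
bounds the rescaled solutions on compact subsets of $\R^n\times(-\infty,0]$. For $t<0$,
\eqref{profile} shows that, up to constant phase factors, they converge to the spatially
constant solution with $z=t-\Phi(Ke_1)$. This solution does not vanish, so by interior
estimates the convergence is smooth up to $t=0$. This gives (S1) and (S2) for
$|x|\ge KR(|t|)$.

The corollary now follows from Theorem~\ref{main} and Proposition~\ref{diverge}. If $p$ is
an odd integer, then \eqref{GL} is a polynomial system for $(\Re u,\Im u)$, and
Remark~\ref{rem}(i) applies in $\R^n\setminus\{0\}$.
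\end{proof}

Since $(0,0)\notin\mathcal A_p$, the corollary includes the stable singularities of
$u_t=\Delta u+u^p$ constructed in \cite{BK,MeZ}, for every $p>1$. The flatter profiles of
\cite{BK}, with $m\ge4$ and $\nu=0$, are also admitted by Definition~\ref{ODEtype}.

We turn to nondegenerate neckpinches; for their asymptotics see \cite{AV,GS}.

\begin{corollary}\label{corMCF}
Let a properly embedded surface of revolution in $\R^3$, with bounded area ratios and
radius function $r(x,t)$, move by mean curvature for $t<0$. Suppose that for some $b>0$
\[
\frac{r^2}{2|t|}\to1+b\xi^2,\qquad r_x\to0\qquad(t\to0),
\]
locally uniformly in $\xi=x/\sqrt{|t|\,|\log|t||}$. Then, on at least one side of the neck,
$t\mapsto r(x,t)$ is not analytic at $0$ for almost every small $x$. If $r$ is even in $x$,
this holds on both sides.
\end{corollary}

\begin{proof}
We argue as before, for equation \eqref{MCF} with $m=2$, $\nu=1$, $\Phi=bx^2/2$. The
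criterion of Giga and Kohn is replaced by pseudolocality \cite[Theorem~1.5]{INS}: a flow
which is a graph with sufficiently small Lipschitz constant in a ball of radius $\ell$
remains a graph with small Lipschitz constant in a ball of radius $c\ell$ for a time
$c^2\ell^2$.

At $|x_0|=KR(\tau)$ and $t=-\tau$, the surface is $C^1$-close to a cylinder of radius
comparable to $K\sqrt\tau$. If $K$ is large, pseudolocality and interior estimates
therefore control it up to $t=0$. The flows rescaled about $(x_0,0)$ with time unit $\tau$
converge for $t<0$ to a shrinking cylinder, by hypothesis. Hence they converge smoothly up
to $t=0$. This gives (S1) and (S2), and (S3) is vacuous. Theorem~\ref{main} and
Proposition~\ref{diverge} apply.
\end{proof}

\section{Additional comments on the hypotheses}\label{comments}

The divergence of the front series cannot be omitted from Theorem~\ref{main}. For
\eqref{heat} with $a=0$ the series is zero, and
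\[
z=t-x^4-12x^2t-12t^2
\]
is a solution with a singularity of ODE type at the origin which is analytic everywhere.
The function $u=-1/z$ solves $u_t=u_{xx}-2u_x^2/u+u^2$. Like the Burgers equation, this
equation can be linearized, and the singularity leaves analyticity in time intact. We do
not know whether the sets $\mathcal A_p$ are empty.

Some hypothesis on the singularity is needed as well, even for positive solutions of
$u_t=\Delta u+u^2$, whose front series diverges. For $7\le n\le15$, Galaktionov and
V\'azquez \cite{GV} found the self-similar solution
\[
u=\frac{24a(T-t)}{\big(a(T-t)+|x|^2\big)^2}+\frac{B}{a(T-t)+|x|^2},
\]
where $B=24(\varkappa-2)$, $a=2(10\varkappa-n-14)$ and $\varkappa=\sqrt{1+n/2}$. It is
positive for $t<T$, blows up only at the origin, and is rational in $t$. Thus the
conjecture does not extend to all singularities. For the self-similar singularities of
\cite{PlS}, it amounts to the divergence of the expansion of the profile at infinity, and
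we have not proved this.

\end{document}
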